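# Finitely generated metabelian groups, free solvable groups, and arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finitely generated metabelian groups are bi-interpretable with the ring $\mathbb Z$, which are quasi-finitely axiomatizable, and which are prime models. We also prove that every non-abelian free solvable group of finite rank is bi-interpretable with $\mathbb Z$, and hence first-order rigid. This answers questions of Aschenbrenner–Khélif–Naziazeno–Scanlon and of Kharlampovich–Myasnikov–Sohrabi.

## 1. Introduction

A finitely generated (f.g.) group is *quasi-finitely axiomatizable* (QFA) if one first-order sentence determines it among f.g. groups. It is *prime* if it is a prime model of its theory. Equivalently, the automorphism orbit of a generating tuple is definable without parameters. Bi-interpretability with $\mathbb Z$, always with parameters here, implies both properties [Kh, Ni].

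**Previous results.** Oger and Sabbagh [OS] classified the QFA nilpotent groups, and Lasserre [La] the QFA polycyclic-by-finite groups. For other metabelian groups the known results concern particular families. Bi-interpretability with $\mathbb Z$ is known for:

- the groups $BS(1,k)$, $k>1$ (Khélif [Kh]; Daniyarova and Myasnikov [DM] made it regular and described all models of the theory);
- non-abelian free metabelian groups (Khélif; Kharlampovich and Myasnikov [KM]);
- the groups $\mathbb Z^m\wr\mathbb Z^n$ (Kharlampovich, Myasnikov and Osin [KMO], 2026).

The lamplighter groups $(\mathbb Z/p)\wr\mathbb Z$ and the Heisenberg group are QFA, and the latter is not bi-interpretable with $\mathbb Z$ [Kh, Ni].

The general classification problems are posed in the introduction of [AKNS] and in [KMS, §13.2]. Problems 9–11 of [KMS, §13.2] ask whether free solvable groups of derived length 3 are bi-interpretable with $\mathbb Z$, QFA or prime. First-order rigidity of all free solvable groups is conjectured there.

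**New results.** Let $G$ be a f.g. metabelian group. Let $N$ be its largest nilpotent normal subgroup of finite Prüfer rank, and let $\mathfrak n$ be the rational Mal'cev Lie algebra of $N$ modulo its finite torsion subgroup. Conjugation gives $\rho:G\to GL(\mathfrak n)$. Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\rho(G)$. Both $\mathfrak g$ and $\mathfrak n$ are finite-dimensional $\mathbb QG$-modules.

**Theorem A.** *An infinite f.g. metabelian group $G$ is bi-interpretable with $\mathbb Z$ if and only if:*

*(i) every subgroup of finite index has finite centre;*

*(ii) there are no infinite normal subgroups $N_1,N_2$ with $N_1\cap N_2=1$ and $[G:N_1N_2]<\infty$;*

*(iii) $\operatorname{Hom}_G(\mathfrak g,\mathfrak n)=0$.*

**Theorem B.** *For an infinite f.g. metabelian group $G$ the following are equivalent:*

*(a) $G$ is QFA;*

*(b) $G$ is prime;*

*(c) for every subgroup $H$ of finite index, the image of $Z(H)$ in $H/H'$ is finite.*

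**Theorem C.** *Every free solvable group of finite rank $r\ge2$ and derived length $d\geq2$ is bi-interpretable with $\mathbb Z$.*

**Corollary D.** *Let $G$ satisfy the conditions of Theorem A or Theorem C. Then $G$ is QFA and prime. The groups elementarily equivalent to $G$ are exactly the groups $G(\widetilde{\mathbb Z})$ with $\widetilde{\mathbb Z}\equiv\mathbb Z$, and $G(\widetilde{\mathbb Z})$ determines the ring $\widetilde{\mathbb Z}$ up to isomorphism.*

Here $G(\widetilde{\mathbb Z})$ is the group defined in $\widetilde{\mathbb Z}$ by the formulas that define $G$ in $\mathbb Z$.

**Examples.** If the Fitting subgroup is abelian, then $G$ acts trivially on $\mathfrak g$, and (i) implies (iii). Every wreath product $A\wr B$ of f.g. abelian groups with $A\ne1$ and $B$ infinite satisfies (i)–(iii).

Condition (iii) cannot be omitted. Let $O=\mathbb Z[1/2][\varepsilon]$ with $\varepsilon^2=0$. The group $O\rtimes\langle 2+\varepsilon\rangle$ satisfies (i)–(iii). The group $O\rtimes\langle2,1+\varepsilon\rangle$ satisfies (i) and (ii), but multiplication by $\varepsilon$ induces a nonzero map $\mathfrak g\to\mathfrak n$.

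Theorems A and B do not extend to centre-by-metabelian groups: [KMO] constructs continuum many elementarily equivalent central extensions of $\mathbb Z^2\wr\mathbb Z$ with kernel $\mathbb Z/2$.

**Cited results.** Besides textbook material, we use the following.

- **(E1)** Every infinite f.g. integral domain is bi-interpretable with $\mathbb Z$ [AKNS].
- **(E2)** A f.g. group or ring bi-interpretable with $\mathbb Z$ is QFA and prime [Kh, Ni].
- **(E3)** If $p$-adic logarithms of algebraic $p$-adic units are linearly independent over $\mathbb Q$, then they are linearly independent over $\overline{\mathbb Q}$ [Br].
- **(E4)** A f.g. solvable minimax group, in particular a f.g. solvable subgroup of $GL_n(\mathbb Q)$, is a product of finitely many cyclic subgroups [Kr].
- **(E5)** A relation on a structure is definable in a reduct if, in every elementary extension, all automorphisms of the reduct preserve it (Svenonius; see [Ho, §10.5]).

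We also use standard facts on f.g. metabelian groups [LR]. They satisfy the maximal condition on normal subgroups (max-$n$), are finitely presented as metabelian groups, are residually finite, and have finite commutator width.

## 2. An automorphism criterion

"Definable" allows parameters and quotients by definable equivalence relations. We write $[g,h]=ghg^{-1}h^{-1}$, and treat abelian normal subgroups as additive left modules. A *cocycle* is a map with $c(gh)=c(g)+gc(h)$.

Let $G$ be an infinite f.g. group with solvable word problem. Identify its underlying set computably with $\mathbb Z$. A relation on $G$ is *arithmetical* if it is definable in $(\mathbb Z,+,\cdot)$. By recursion on words, every interpretation of $G$ in $\mathbb Z$ is arithmetically isomorphic to this one. So $G$ is bi-interpretable with $\mathbb Z$ exactly when all arithmetical relations are definable in $G$.

A *copy of $\mathbb Z$* is a ring $\mathcal Z\cong\mathbb Z$ definable in $G$. The isomorphism $\mathbb Z\to\mathcal Z$ is arithmetical. Hence every relation on $\mathcal Z$ definable in $G$ is definable without parameters in the ring $\mathcal Z$.

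A definable set is *$\mathcal Z$-internal* if it injects definably into $\mathcal Z$. This property passes to finite products, definable subsets and definable quotients. An infinite internal set is in definable bijection with $\mathcal Z$. So two copies with a common infinite internal set have the same internal sets. We call such copies *equivalent*.

An *extension* $\mathbb Z^*$ means an elementary extension of $\mathbb Z$ with all relations named. Every countable object $X$ then has an extension $X^*$, and first-order statements transfer. We put $I(\mathbb Z^*)=\bigcap_{k\ge1}k\mathbb Z^*$, where $k$ is standard. This ideal is a $\mathbb Q$-vector space.

**Lemma 2.1.** *Let $\mathcal Z$ be a copy of $\mathbb Z$ in $G$. Suppose that, in every extension, the only automorphism of $G^*$ fixing $G$ and $\mathcal Z^*$ pointwise is the identity. Then $G$ is bi-interpretable with $\mathbb Z$.*

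*Proof.* Let $\sigma\in\operatorname{Aut}G^*$ fix $G$ pointwise. It induces an automorphism of $\mathcal Z^*$, and so an automorphism $\tau$ of the ring $\mathbb Z^*$. Now $\tau$ is also an automorphism of $G^*$. It fixes $G$ and agrees with $\sigma$ on $\mathcal Z^*$. Thus $\sigma=\tau$ preserves all arithmetical relations. Apply (E5). ∎

Conversely, if $G$ is bi-interpretable with $\mathbb Z$, every automorphism of $G^*$ fixing $G$ pointwise preserves all arithmetical relations.

*Proof of Corollary D from Theorems A and C.* By (E2), $G$ is QFA and a formula $\varphi$ defines the orbit of a generating tuple $s$. Fixed formulas attach to each tuple in this orbit a ring structure on $G$, in which the group law is given by its arithmetical definition. The rings attached to $s$ and $s'$ are isomorphic by the automorphism $s\mapsto s'$. This automorphism is arithmetical uniformly in $s'$, and so uniformly definable from $s,s'$.

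All these statements hold in any $H\equiv G$. Hence $H\cong G(\widetilde{\mathbb Z})$ for a ring $\widetilde{\mathbb Z}\equiv\mathbb Z$ that does not depend on the tuple. Conversely, each $G(\widetilde{\mathbb Z})$ is elementarily equivalent to $G$, and its tuple $s$ recovers $\widetilde{\mathbb Z}$. ∎

## 3. Recovering scalars from one unit

In this section $R$ is a f.g. commutative ring and $M$ is a faithful f.g. $R$-module with exactly one associated prime $P$. Thus $P$ is nilpotent, and elements of $R\setminus P$ act injectively. Fix $x\in R^\times$ of infinite order modulo $P$.

The *tame* subsets of $R$ form the smallest class that contains the finite sets and $x^{\mathbb Z}$, and is closed under subsets, finite unions, sums $F+F'$, products $FF'$, and the following two operations.

- **(Div)** If $F$ is tame, so is $\{r: hr\in F\text{ for some }h\in F\setminus P\}$.
- **(Lim)** If $F$ is tame and $k\geq1$, so is the set of all $r$ for which $\bigcap(h_1M+\dots+h_kM)=0$. The intersection is over all $r',h_1,\dots,h_k\in F$ with $r\equiv r' \pmod{h_1,\dots,h_k}$.

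The next proof develops the congruence method used in [DM].

**Proposition 3.1.** *$R$ is tame.*

*Proof.* Let $p\ge0$ be the characteristic of $R/P$. If $p=0$, put $D=\mathbb Z$. If $p>0$, choose $e$ with $p^eR=0$, and let $D=(\mathbb Z/p^e)[X]$ map to $R$ by $X\mapsto x$. In both cases $D/pD$ embeds in $R/P$. A subset of $D$ is called tame if its image is.

Noether normalization gives $c\in D\setminus pD$ and $y_1,\dots,y_n\in R$ such that $R[1/c]$ is finite over
$$S=D[1/c][Y_1,\dots,Y_n],\qquad Y_i\mapsto y_i,$$
and $S/pS$ embeds in $(R/P)[1/c]$. The localization of $S$ at $pS$ is a field or a local Artinian principal ideal ring, so its f.g. modules embed in free modules. Clearing denominators, we get an embedding $M\subseteq S^l$ of $D[Y]$-modules.

It suffices to show that $D$ is tame. Indeed, for $f\in D[Y]$ and $a\in D^n$ we have $f(y)\equiv f(a)$ modulo $(y_1-a_1,\dots,y_n-a_n)$. The corresponding ideals of $S$ intersect in zero, because $D/pD$ is an infinite domain. So $D[y]$ is tame by (Lim). There are finitely many $b_i\in R$ such that each $r\in R$ has $c^jr\in\sum D[y]b_i$ for some $j$. Then (Div) finishes the proof.

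*Case $p=0$.* By (Div), the elements $(x^{mz}-1)/(x^m-1)$, for $m\geq1$ and $z\in\mathbb Z$, form a tame set. Moreover
$$\frac{x^{mz}-1}{x^m-1}\equiv z\pmod{x^m-1}.\tag{1}$$
Take a maximal ideal $\mathfrak m$. Each $R/\mathfrak m^j$ is finite, so $\mathfrak m^j$ contains some $x^m-1$. Krull's theorem gives $\bigcap\mathfrak m^jM=0$. Hence $\mathbb Z$ is tame by (Lim).

*Case $p>0$.* For $h\in D\setminus pD$, let $\|h\|$ be the degree of the largest factor of $h\bmod p$ that is coprime to $c$. The embedding in $S^l$ shows that $\bigcap h_jM=0$ whenever $\|h_j\|\to\infty$. Put $t=1+Xc^p$ and $\pi=p^e$. Note that $u\equiv v\pmod{p,h}$ implies $u^\pi\equiv v^\pi\pmod h$. We apply (Lim) four times. All exponents below are non-negative, and all products are finite but of arbitrary length.

1. *The powers of $u$ form a tame set, for $u=t$ and $u=1+t$.* We have $u^n\equiv X^{mn}\pmod{X^m-u}$. For $p\mid m$, the modulus has derivative $-c^p$ modulo $p$. So its roots have bounded multiplicity, and $\|X^m-u\|\to\infty$.

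2. *The elements $\prod_i(1+t^{a^i})^{\pi n_i}$, for all $a\geq1$ and all $n_i$, form a tame set.* If $q$ is a power of $p$, then $t^{q^i}\equiv t^{a^i}\pmod{t^q-t^a}$. Hence
$$\prod_i(1+t^{a^i})^{n_i}\equiv(1+t)^{\sum n_iq^i}\pmod{p,\ t^q-t^a}.$$
Also $\|t^q-t^a\|\to\infty$ as $q\to\infty$, since $t=1$ at the roots of $c$ and the prime-to-$p$ part of $q-a$ tends to infinity.

3. *The elements $\prod_{j\ge1}(1+t^j)^{\pi n_j}$ form a tame set.* Let $\ell$ be a large prime and $a$ a primitive root modulo $\ell$. Modulo $t^\ell-1$ such a product is congruent to one from step 2, and $\|t^\ell-1\|\to\infty$.

4. *The elements $g^\pi$, for $g\in1+t\mathbb Z[t]$, form a tame set.* Modulo $(p,t^k)$, every such $g$ is a product $\prod(1+t^j)^{n_j}$, and $\|t^k\|\to\infty$.

Modulo $p$, every polynomial in $t$ has the form $f_0(t)+\sum_{i<\pi}t^i(g_i^\pi-1)$, with $\deg f_0<\pi$ and $g_i\in1+t\mathbb Z[t]$. These expressions form a tame set $F$. The subring generated by $t$ is $F+pF+\dots+p^{e-1}F$, and $D$ is a finite module over it. So $D$ is tame. ∎

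**Corollary 3.2.** *An additive map $\sigma:M^*\to M^*$ that commutes with $R$ and with all $x^n$, $n\in\mathbb Z^*$, commutes with $R^*$.*

*Proof.* We show by induction that $\sigma$ commutes with $F^*$ for each tame $F$. For (Div), cancel $h$. For (Lim), suppose that $r\equiv r'\pmod{h_1,\dots,h_k}$ and that $\sigma$ commutes with $r'$ and the $h_i$. Then $(\sigma r-r\sigma)M^*\subseteq\sum h_iM^*$, and these submodules intersect in zero by transfer. The other operations are immediate. ∎

**Corollary 3.3.** *Suppose $M$ is a definable abelian normal section of a f.g. group $G$, the ring $R$ is generated by the conjugation operators, and $x$ is one of them. Then there is a definable commutative ring $C$, acting definably on $M$, with $R\subseteq C\subseteq\operatorname{End}_RM$.*

*Proof.* We claim that each tame set lies in a uniformly definable family of $R$-endomorphisms. Being an $R$-endomorphism is a first-order condition, so other members of a family can always be discarded. The set $x^{\mathbb Z}$ lies in the family of conjugations. For (Div), the graph of $r$ is given by $hy=(hr)m$.

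For (Lim), let $\mathcal F\supseteq F$ be such a family, and let $m_1,\dots,m_l$ generate $M$. Use the parameters $rm_1,\dots,rm_l$. Then $y=rm$ if and only if, for all $f,h_1,\dots,h_k\in\mathcal F$,
$$\Big(\bigwedge_j\ rm_j-fm_j\in\sum_i h_iM\Big)\ \Longrightarrow\ y-fm\in\sum_i h_iM.$$
The other operations are immediate, and the claim follows. So $R$ lies in one such family $\mathcal F$.

The ring $E$ of all definable $R$-endomorphisms is a submodule of the Noetherian module $\operatorname{End}_RM$. Thus $E=\sum Re_i=\sum\mathcal Fe_i$ for finitely many $e_i$, and $E$ is uniformly definable. Let $C$ be its centre. ∎

## 4. Definable series in metabelian groups

In Sections 4–6 and 8, $G$ is an infinite metabelian group generated by $s=(s_1,\dots,s_d)$, and $M=G'$. The subgroup $M$ is definable, by finite commutator width.

Fix a large $n$. For each associated prime $P$ of the $\mathbb Z[G/G']$-module $M$, put
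$$L_P=\{m:um\in P^nM\text{ for some }u\notin P\},\qquad M_P=M/L_P.$$
These give a primary decomposition $\bigcap L_P=0$. One $u$ suffices for all of $L_P$, so $L_P$ is definable. Define normal subgroups
$$K_P=\{g:[g,G]\subseteq L_P\},\qquad G_P=\{g:g\equiv1\bmod P\}.$$
Both are definable, since $g\in G_P$ if and only if $(g-1)^nM_P=0$. We have $\bigcap K_P=Z(G)$. The coset $gK_P$ is determined by the images of the $[g,s_i]$ in $M_P$.

Call $P$ *periodic* if $G/G_P$ is finite, and *aperiodic* otherwise. For aperiodic $P$, Corollary 3.3 gives a ring $C_P$ acting on $M_P$. Let $J_P$ be its nilradical.

All parameters are words in $s$. So each definable object $X$ has a counterpart $\widetilde X$ in any group $\widetilde G$ with a chosen tuple $\tilde s$. A statement holds *near $G$* if there is a formula $\varphi$ with $G\models\varphi(s)$ such that the statement holds whenever $\widetilde G$ is f.g. and $\widetilde G\models\varphi(\tilde s)$. We do not assume that $\tilde s$ generates $\widetilde G$. A copy $\mathcal Z$ of $\mathbb Z$ is *pinned* if $\widetilde{\mathcal Z}\cong\mathbb Z$ near $G$.

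**Lemma 4.1.** *Let $H\le G$ be definable of finite index, and let $U$ be a definable abelian normal section of $H$. Let $C$ be a definable commutative ring of endomorphisms of $U$, acting definably and containing the conjugations by $H$. Then $C$ is f.g., and for each prime $\mathfrak p$ the ring $C/\mathfrak p$ is finite or internal to a pinned copy. Moreover, $U$ has a finite series of definable submodules, each factor of which is finite or internal to a pinned copy.*

*Proof.* By max-$n$, $U$ is a finite module over the f.g. commutative ring $R$ generated by the conjugations. Since $R\subseteq C\subseteq\operatorname{End}_RU$, the ring $C$ is f.g. The same argument shows that $\widetilde C$ is f.g. near $G$.

Ideals of $C$ and submodules of $U$ are f.g., hence definable. If $O=C/\mathfrak p$ is infinite, (E1) makes it internal to a copy of $\mathbb Z$ defined in the ring $O$ with parameters $a$. By (E2), $(\widetilde O,\tilde a)\cong(O,a)$ near $G$. So this copy is pinned. Finally, $U$ has a finite series with factors of the form $C/\mathfrak p$. ∎

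**Lemma 4.2.** *For aperiodic $P$ there is a pinned copy $\mathcal Z_P$ to which all $J_P^i/J_P^{i+1}$, $i\ge0$, are internal. The group $G/K_P$ has a finite series of definable normal subgroups with $\mathcal Z_P$-internal factors.*

*Proof.* Write $C=C_P$ and $J=J_P$. Operators outside $P$ are not zero-divisors in $C$, so every minimal prime $\mathfrak p$ of $C$ lies over $P$. Hence the infinite group $G/G_P$ embeds definably in each $(C/\mathfrak p)^\times$. The copies that Lemma 4.1 gives for these primes are therefore equivalent. Let $\mathcal Z_P$ be one of them. Then $C/J$ is internal, and so are the f.g. $C/J$-modules $J^i/J^{i+1}$ and $J^iM_P/J^{i+1}M_P$.

Descend from $G$ to $C_G(M_P)$ through the subgroups that act by elements of $1+J^i$. Then descend to $K_P$ through the subgroups of those $g\in C_G(M_P)$ for which $[g,G]$ maps into $J^iM_P$. The first factors inject definably into $J^i/J^{i+1}$. The later ones inject into $(J^iM_P/J^{i+1}M_P)^d$ by $g\mapsto([g,s_j])_j$. ∎

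## 5. Proof of Theorem B

### Condition (c) implies (a) and (b)

Near $G$, the group $\widetilde G$ is metabelian and $s\mapsto\tilde s$ extends to a homomorphism $\theta:G\to\widetilde G$. We show that $\theta$ is an isomorphism near $G$. This gives both (a) and (b).

Let $H$ be the intersection of the $G_P$ over periodic $P$, and $K$ the intersection of the $K_P$ over aperiodic $P$. Then $H$ is definable, normal and of finite index. The module $[K,G]$ embeds in the sum of the periodic $M_P$, on which $H$ acts nilpotently. So $H\cap K$ lies in some term $Z_c$, $c\geq1$, of the upper central series of $H$. Each $Z_i$ is definable.

For $i\geq2$, put $U=Z_i/Z_{i-1}$. Commutation gives a bilinear map $\beta:U\times V\to Z_{i-1}/Z_{i-2}$, non-degenerate on both sides, where $V$ is a definable abelian quotient of $H$. Following Myasnikov [My], consider the ring of all $f\in\operatorname{End}U$ for which there is $f'\in\operatorname{End}V$ with
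$$\beta(fu,v)=\beta(u,f'v).$$
This identity defines $f$ from the values of $f'$ on generators of $V$, and $f'$ from the values of $f$ on generators of $U$. So the ring and its action are definable, and Lemma 4.1 applies to its centre.

Together with Lemma 4.2, which handles $H/Z_c$, this gives a series of definable normal subgroups from $H$ to $Z=Z(H)$. Each factor is finite or internal to a pinned copy.

We claim that, near $G$, $\theta$ induces an isomorphism on each factor $F$. Each term of the series is the normal closure in $H$ of a finite set, so near $G$ it is mapped into its counterpart. The claim is clear for finite $F$. Otherwise take a definable injection $\iota:F\to\mathcal Z$ with $\mathcal Z$ pinned. Formulas of arithmetic describe the image of $\iota$, the group law on it, the action of each generator of $H$, and the codes of finitely many normal generators of $F$. Near $G$ the same formulas describe $\widetilde F$, and $\widetilde{\mathcal Z}\cong\mathbb Z$. So $\tilde\iota^{-1}\iota:F\to\widetilde F$ is an $H$-equivariant isomorphism that agrees with $\theta$ on normal generators. This proves the claim.

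Thus, near $G$, $\theta$ induces isomorphisms $G/H\to\widetilde G/\widetilde H$ and $H/Z\to\widetilde H/\widetilde Z$. In particular $\widetilde H'=\theta(H')$.

By (c), every element of $Z$ is one of finitely many fixed elements times a bounded number of commutators of $H$. The same holds near $G$. So $\theta$ is onto, $\theta(Z)=\widetilde Z$, and $\ker\theta\le Z$.

For a f.g. abelian group $Z$, the ratio $|Z/2Z|/|Z[2]|$ equals $2^{\operatorname{rank}Z}$. So near $G$ the groups $Z$ and $\widetilde Z$ have equal rank. Also, near $G$, $\theta$ is injective on the finite torsion subgroup of $Z$. Hence $\theta$ is injective.

### Each of (a) and (b) implies (c)

This obstruction goes back to [OS, Og]. We include a proof, and will use its lemma again.

**Lemma 5.1.** *Let $A\cong\mathbb Z^k$ be a normal subgroup on which $G$ acts through a finite group, and let $c:G\to A$ be a cocycle. Let $0<t\in I(\mathbb Z^*)$, and let $\lambda:\mathbb Z^*\to\mathbb Q$ be additive with $\lambda(t)=0$. Let $\eta(z)=\lambda(z)t$ act coordinatewise on $A^*$. Then $\sigma_\eta(g)=\eta(c(g))\,g$ is an automorphism of $G^*$.*

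*Proof.* The map $\eta$ commutes with standard integer matrices. So it commutes with the action of $G^*$ and with $c|_{A^*}$. Hence $\eta c$ is a cocycle and $\sigma_\eta$ is an endomorphism. Since $\eta^2=0$, its inverse is $\sigma_{-\eta}$. ∎

Suppose that (c) fails for $H$. Passing to the core, we may assume that $H$ is normal. By Maschke's theorem there are a nonzero free abelian $A\le Z(H)$, normal in $G$, and a $G$-equivariant homomorphism $H\to A$ that is a positive multiple of the identity on $A$. Its corestriction is a cocycle $c:G\to A$ with $c|_A=e\cdot\mathrm{id}$ for some $e>0$.

*$G$ is not prime.* For $k>0$, the endomorphism $f_k(g)=(kc(g))g$ is the identity on $G/A$ and multiplication by $1+ke$ on $A$. So it is not onto. Lemma 5.1 with $\lambda(1)=1$ gives $\sigma_\eta(s)=f_t(s)$. By transfer, every formula true of $s$ is true of $f_k(s)$ for some standard $k>0$. So the orbit of $s$ is not definable.

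*$G$ is not QFA.* Take a non-principal ultrafilter on the primes, and let $*$ denote the ultrapower. Let $\varpi$ be an additive projection of $\mathbb Z^*$ onto $I=I(\mathbb Z^*)$. The cocycle $c'=e^{-1}\varpi c:G^*\to A\otimes I$ is the identity on $A\otimes I$. Hence $G^*=(A\otimes I)\rtimes\ker c'$.

The ultraproduct of the groups $(A/pA)\rtimes G$ is therefore $(A\otimes(F\oplus I))\rtimes\ker c'$, where $F$ is the ultraproduct of the fields $\mathbb F_p$. Both $F\oplus I$ and $I$ are $\mathbb Q$-spaces of dimension $2^{\aleph_0}$, so this ultraproduct is isomorphic to $G^*$. Thus every sentence true in $G$ holds in some $(A/pA)\rtimes G$. That group is not isomorphic to $G$, because $G$ is Hopfian. ∎

## 6. Sufficiency in Theorem A

We begin with a lemma on algebraic groups.

**Lemma 6.1.** *Let $C$ be a f.g. subring of a finite-dimensional commutative $\mathbb Q$-algebra $C_{\mathbb Q}$. Let $\Gamma\le C^\times$ be f.g., and let $\mathfrak q\subseteq C_{\mathbb Q}$ be the Lie algebra of its Zariski closure. Suppose that $\psi\in C$ and a subspace $\mathfrak u\subseteq C_{\mathbb Q}$ satisfy*
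$$(\gamma-1)\psi\in\mathfrak u+(\gamma-1)^2C\quad\text{for all }\gamma\in\Gamma.\tag{2}$$
*Then $\psi\mathfrak q\subseteq\mathfrak u$.*

*Proof.* Let $\lambda$ be a linear form vanishing on $\mathfrak u$, and put $\mu(X)=\lambda(\psi X)$. Fix $\gamma\in\Gamma$. Over a number field $K$, write $\gamma=(\sum\alpha_ie_i)\exp\nu$, with orthogonal idempotents $e_i$ and a rational nilpotent $\nu$.

Let $p$ be a large prime, and embed $K$ in $\overline{\mathbb Q}_p$. Then $C$ is $p$-adically bounded and the $\alpha_i$ are units. Choose $m_0$ prime to $p$ with all $\alpha_i^{m_0}\equiv1\pmod p$, and put $m=m_0p^j$. As $j\to\infty$,
$$(\gamma^m-1)/m\longrightarrow\sum\log_p(\alpha_i)e_i+\nu,\qquad(\gamma^m-1)^2C/m\longrightarrow0.$$
Applying (2) to $\gamma^m$ gives $\sum\mu(e_i)\log_p\alpha_i+\mu(\nu)=0$. The first sum has positive valuation. So the rational number $\mu(\nu)$ is divisible by every large prime, and is zero.

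By (E3), the vector $(\mu(e_i))_i$ is now a $K$-linear combination of integer vectors $(n_i)$ for which $\prod\alpha_i^{n_i}$ is a root of unity. The Lie algebra of the closure of $\langle\gamma\rangle$ is spanned over $K$ by $\nu$ and the elements $\sum t_ie_i$ with $\sum n_it_i=0$ for all such $(n_i)$. So $\mu$ vanishes on it. These Lie algebras span $\mathfrak q$, since $\Gamma$ is commutative. ∎

Now assume (i) and (ii), and suppose that $G$ is not bi-interpretable with $\mathbb Z$. We show that (iii) fails.

**Step 1: all copies $\mathcal Z_P$ are equivalent.** If $P$ is periodic, then $\mathbb Z[G/G']/P$ embeds in $M$ as a central subgroup of $G_P$. By (i) it is finite. So $M_P$ and $G/K_P$ are finite. Since $G/Z(G)$ is infinite, aperiodic primes exist.

Suppose that their copies are not all equivalent. Let $K_1$ be the intersection of the $K_P$ over one equivalence class, and $K_2$ the intersection over all other associated primes. Both have infinite index.

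By Lemma 4.2, $G/K_1K_2$ has two definable normal series. In the first, all factors are internal to copies in the chosen class. In the second, each factor is finite or internal to a copy outside that class. The factors of the Schreier refinement are definable sections of factors of both series, so they are finite. Hence $K_1K_2$ has finite index, and both $K_i$ are infinite.

The intersection $K_1\cap K_2=Z(G)$ is finite. Intersect $K_1$ and $K_2$ with a normal subgroup of finite index that meets $Z(G)$ trivially. This contradicts (ii).

Let $\mathcal Z$ be one of the copies. By Lemma 2.1, some $G^*$ has an automorphism $\sigma\ne1$ fixing $G$ and $\mathcal Z^*$ pointwise. For aperiodic $P$, it acts on the ring $C_P^*$, fixes $C_P$, and is trivial on every $(J_P^i/J_P^{i+1})^*$. In particular,
$$\sigma(g)g^{-1}\in G_P^*\quad\text{for all }g\in G^*.\tag{3}$$

Call an aperiodic prime $P$ *algebraic* if $\mathbb Z[G/G']/P$ embeds in a number field.

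**Step 2: $\sigma$ is trivial on $M_P^*$ unless $P$ is algebraic.** This is clear when $M_P$ is finite. For aperiodic $P$, it suffices by Corollary 3.2 to find $x\in G$, of infinite order modulo $P$, such that $\sigma$ fixes all the operators $x^n$, $n\in\mathbb Z^*$. Indeed, $\sigma$ fixes generators of $M_P$. Since $\sigma$ fixes $x$, we may restrict to multiples $n$ of any fixed standard integer.

If $P$ has positive residue characteristic, then $1+J_P$ has finite exponent $k$. By (3), $\sigma$ fixes each operator $x^{kn}$.

Otherwise choose $x$ transcendental over $\mathbb Q$ modulo $P$, and put $W=M_P\otimes\mathbb Q$. By generic freeness, $W$ embeds in a free module over some $\mathbb Q[x,1/c]$. So $\bigcap_k(x^k-1)W=0$.

The logarithms of the operators from $G_P$ span a finite-dimensional space. Its subspaces $\{v:vW\subseteq(x^k-1)W\}$ decrease under divisibility of $k$ and intersect in zero. So one of them is zero. For this $k$, an element of $G_P$ that acts trivially on $M_P/(x^k-1)M_P$ acts trivially on $M_P$.

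Now $x^{kn}$ acts trivially on $M_P^*/(x^k-1)M_P^*$, and hence so does $\sigma(x^{kn})$. By (3) and transfer, $\sigma(x^{kn})x^{-kn}$ acts trivially on $M_P^*$, as required.

**Step 3: a derivation.** Let $\mathcal A$ be the set of algebraic primes, and put
$$V=\bigoplus_{P\in\mathcal A}M_P\otimes\mathbb Q,\qquad C=\prod_{P\in\mathcal A}C_P\subseteq\operatorname{End}V,\qquad N_0=\bigcap_{P\notin\mathcal A}K_P\cap\bigcap_{P\in\mathcal A}G_P.$$
The space $V$ is finite-dimensional. By Step 2 and (3), $\sigma(g)g^{-1}\in N_0^*$ for all $g\in G^*$.

The automorphism $\sigma$ is nontrivial on $C^*$. Otherwise it would be trivial on every $M_P^*$, and $g\mapsto\sigma(g)g^{-1}$ would be a homomorphism to the finite group $Z(G)$. This homomorphism kills $G$, all commutators and all $|Z(G)|$-th powers. These generate $G^*$, by finite commutator width. So we would have $\sigma=1$.

Since $\sigma-1$ is nilpotent on $C^*$, its logarithm $\log\sigma$ is a nonzero derivation of $C^*\otimes\mathbb Q$. A nonzero standard multiple $\delta$ of $\log\sigma$ preserves $C^*$ and kills $C$. Every element of $C^*$ has a nonzero $\mathbb Z^*$-multiplier carrying it into the $\mathbb Z^*$-span of $C$. So $\delta n\neq0$ for some positive $n\in\mathbb Z^*$.

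Let $\Gamma\le C^\times$ be the image of $G$. Let $\mathfrak u$ be the $\mathbb Q$-span of the logarithms of the unipotent operators from $N_0$. For $\gamma\in\Gamma^*$, the function $j\mapsto\log(\sigma^j(\gamma)/\gamma)$ on standard $j\ge0$ is a polynomial with values in $\mathfrak u^*$. Its linear coefficient is $(\log\sigma)(\gamma)/\gamma$. Hence $\delta\gamma/\gamma\in\mathfrak u^*$.

Put $h=\gamma-1$. By transfer, $\gamma^n\in1+nh+\binom n2h^2+h^3C^*$. Differentiating gives
$$\delta(\gamma^n)\equiv h\,\delta n+n\,\delta h+n(n-1)h\,\delta h\equiv h\,\delta n+n\gamma^{n-1}\delta\gamma\pmod{h^2C^*}.$$
Since $\gamma^n\equiv1\pmod h$, it follows that
$$h\,\delta n\equiv\frac{\delta(\gamma^n)}{\gamma^n}-n\frac{\delta\gamma}{\gamma}\pmod{h^2C^*}.$$
The right side lies in $\mathfrak u^*$. So $\delta n$ satisfies the nonstandard version of (2). By transfer, some nonzero $\psi\in C$ satisfies (2). Lemma 6.1 gives $\psi\mathfrak q\subseteq\mathfrak u$.

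**Step 4: a nonzero map $\mathfrak g\to\mathfrak n$.** Choose $x\in G$ of infinite order modulo every $P\in\mathcal A$. This is possible because a group is not a finite union of subgroups of infinite index. No eigenvalue of $x$ on $V$ is a root of unity. Hence all weights of $\mathfrak q$ on $V$ are nonzero, and some $X_0\in\mathfrak q$ is invertible on $V$.

The map $g\mapsto[g,x]$ is a cocycle, equal to $1-x$ on $M$. It defines a homomorphism $\alpha:G\to V\rtimes\Gamma$. By the Chinese remainder theorem, $\alpha(M)$ spans $V$. So the Zariski closure of $\alpha(G)$ has Lie algebra $\mathfrak h=V\rtimes\mathfrak q$, which has trivial centre.

The group $\alpha(N_0)$ is unipotent, and $N_0\cap\ker\alpha\le\bigcap K_P=Z(G)$. Thus $N_0\le N$. Its Lie algebra $\mathfrak n_0\subseteq\mathfrak n$ is equivariantly identified with an ideal of $\mathfrak h$ that projects onto $\mathfrak u$.

If $(v,X)\in\mathfrak n_0$, then $X_0v\in\mathfrak n_0\cap V$. This subspace is $X_0$-invariant, so $v\in\mathfrak n_0$. Therefore $\mathfrak n_0$ contains $\mathfrak u$ and $\mathfrak uV$. Also $\psi V=\psi X_0V\subseteq\mathfrak uV$. So
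$$\phi(v,X)=(\psi v,\psi X)$$
is a nonzero $G$-equivariant map $\mathfrak h\to\mathfrak n_0$.

If $Y\in\mathfrak h$ centralizes $\mathfrak n_0$, then $[X,\phi Y]=\phi[X,Y]=[\phi X,Y]=0$ for all $X$, so $\phi Y=0$. Hence $\phi$ factors through the image of $\mathfrak h$ in $\mathfrak{gl}(\mathfrak n_0)$. That image is the Lie algebra of the closure of $G$ in $GL(\mathfrak n_0)$, which is a quotient of $\mathfrak g$. So (iii) fails. ∎

## 7. Derivations of nonstandard arithmetic

Derivations were introduced as an obstruction to bi-interpretability in [AKNS]. We need derivations all of whose logarithmic derivatives are integral. The following lemma is a version of known facts on logarithmic differentials (compare [GR, Chapter 6]).

**Lemma 7.1.** *Let $L$ be an algebraically closed field with a valuation ring $W\supseteq\mathbb Q$. For a subfield $E$, let $\Lambda(E)\subseteq\Omega_{L/\mathbb Q}$ be the $W$-span of the elements $dy/y$, $y\in E^\times$. Then $\Lambda(E^{\rm alg})=\Lambda(E)$, and $\Lambda(L)/\Lambda(E)$ is torsion-free.*

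*Proof.* Passing to the strict henselization does not change the value group, and extends the valuation ring by a direct limit of étale algebras. So it does not change $\Lambda$.

In residue characteristic zero, each finite extension of a strictly henselian field is a tower of totally ramified extensions $E'(z)/E'$ of prime degree $\ell$, with $z^\ell\in E'$. In such an extension, the nonzero terms of $y=\sum_{i<\ell}a_iz^i$ have distinct values. Hence
$$\frac{dy}y=\sum_{a_i\ne0}\frac{a_iz^i}{y}\Big(\frac{da_i}{a_i}+\frac i\ell\,\frac{d(z^\ell)}{z^\ell}\Big)\in\Lambda(E').$$
This proves the first assertion.

The second says that $\Lambda(L)\cap L\Lambda(E)=\Lambda(E)$. By the first assertion and induction along a transcendence basis, it suffices to prove this with $\Lambda(E(y))$ in place of $\Lambda(L)$, where $E$ is algebraically closed and $y\notin E$.

An element of $\Lambda(E(y))$ is a $W$-combination of elements of $\Lambda(E)$ and finitely many $d\log(y-a_i)$, with distinct $a_i\in E$. Let $y-a_1$ have the largest value. For $i\ne1$,
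$$d\log(y-a_i)=\frac{y-a_1}{y-a_i}\,d\log(y-a_1)+\frac{a_1-a_i}{y-a_i}\,d\log(a_1-a_i),$$
and both coefficients lie in $W$. So our element lies in $\Lambda(E)+W\,d\log(y-a_1)$. Since $dy\notin L\Lambda(E)$, the assertion follows. ∎

**Proposition 7.2.** *Let $\mathbb Z_0$ be an extension of $\mathbb Z$, and let $\partial_0$ be a derivation of its fraction field. There are a further extension $\mathbb Z^*$ and a derivation $\partial$ of $\mathbb Q^*$ such that:*

1. *$\partial$ extends $c\,\partial_0$ for some nonzero $c\in\mathbb Z^*$;*
2. *for every number field $K$, with ring of integers $\mathcal O$, the unique extension of $\partial$ to $K^*=K\otimes\mathbb Q^*$ satisfies $\partial y/y\in\mathcal O^*$ for all $y\ne0$.*

*Here, as always, the star denotes nonstandard extension.*

*Proof.* We build an elementary chain $\mathbb Z_0\prec\mathbb Z_1\prec\cdots$, with fraction fields $\mathbb Q_j$, and compatible derivations $\partial:\mathbb Q_j\to\mathbb Q_{j+1}$ with $\partial y/y\in I(\mathbb Z_{j+1})$. To start, multiply $\partial_0$ by a nonzero element of some $\mathbb Z_1$ that is divisible by all nonzero elements of $\mathbb Z_0$.

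For the inductive step, put $E=\mathbb Q_j$, $F=\mathbb Q_{j+1}$ and $B=\mathbb Z_{j+1}\otimes\mathbb Q$. The ring $B$ is a Bézout domain, and $I=I(\mathbb Z_{j+1})$ is a $B$-module. Let $\Lambda_E\subseteq\Lambda_F\subseteq\Omega_{F/\mathbb Q}$ be the $B$-spans of the $dy/y$ with $y\in E^\times$ and $y\in F^\times$ respectively. The derivation already built gives a $B$-linear map $\Lambda_E\to I$.

Each localization of $B$ at a maximal ideal is a valuation ring containing $\mathbb Q$. It has a faithfully flat extension to a valuation ring of $F^{\rm alg}$. So Lemma 7.1 shows that $\Lambda_F/\Lambda_E$ is torsion-free. Its f.g. submodules are therefore free.

Given $y_1,\dots,y_k\in F^\times$, our map thus extends to a map $\Lambda_E+\sum B\,dy_i/y_i\to I$, and then $F$-linearly to $\Omega_{F/\mathbb Q}\to F$. This is a derivation of $F$ that extends the given one and has $\partial y_i/y_i\in I$. Compactness now gives $\mathbb Z_{j+2}$ and the next derivation.

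Let $\mathbb Z^*$ be the union of the chain, and let $y\ne0$ be algebraic over $\mathbb Q^*$. By the first part of Lemma 7.1, $\partial y/y$ lies in every valuation ring containing $\mathbb Z^*\otimes\mathbb Q$. So it is integral over that ring. For $y\in K^*$ this gives $\partial y/y\in\mathcal O^*\otimes\mathbb Q$. Multiplying $\partial$ by a nonzero element of $I(\mathbb Z^*)$ gives the second property. ∎

## 8. Necessity in Theorem A

Assume that $G$ is bi-interpretable with $\mathbb Z$.

**Condition (i).** Suppose it fails. Then $G$ has a normal subgroup $A\cong\mathbb Z^k$, centralized by a subgroup of finite index, such that $A\otimes\mathbb Q$ is a simple module. We find a cocycle $c:G\to A$ and an element $h\in C_G(A)$ with $c(h)\ne0$.

If $A$ is central, take any nonzero homomorphism $G\to A$. One exists because $G/G'$ is infinite: if it were finite, the transfer $G\to G'$ would have infinite abelian image.

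If $A$ is not central, then $A\otimes\mathbb Q$ is a submodule of $M\otimes\mathbb Q$. Its annihilator lies in the support of $M\otimes\mathbb Q$, so Nakayama's lemma gives a nonzero module map $f:M\to A$. Choose $x$ acting nontrivially on $A$, and put $c(g)=f([g,x])$. On $M$ this equals $(1-x)f\ne0$.

Take $0<t\in I(\mathbb Z^*)$. The elements $1,t,t^2$ are $\mathbb Q$-independent, so we can apply Lemma 5.1 with $\lambda(1)=\lambda(t)=0$ and $\lambda(t^2)=1$. Then $\sigma_\eta$ fixes $G$ and $h^t$, but moves $h^{t^2}$. This is impossible, since $h^n\mapsto h^{n^2}$ is arithmetical.

**Condition (ii).** Suppose $N_1,N_2$ violate it. Then $G$ is the fibre product of $G/N_1$ and $G/N_2$ over a finite group. So $G$ is definable in the disjoint union of these two groups, each expanded by finitely many unary predicates. In a disjoint union, definable subsets of the product of the two sorts are finite unions of rectangles. Hence no bijection $N_1\to N_2$ is definable in $G$. But both subgroups are infinite and, by max-$n$, computably enumerable. So there is an arithmetical bijection, a contradiction.

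**Condition (iii).** By residual finiteness, $N$ has a torsion-free subgroup $N^\circ$ of finite index that is normal in $G$. Every vector of $\mathfrak n$ has a positive multiple in $\log N^\circ$. A vector killed by $\mathfrak g$ is fixed by a subgroup of finite index. So (i) shows that $\mathfrak g$ kills no nonzero vector of $\mathfrak n$.

Suppose $0\ne\phi\in\operatorname{Hom}_G(\mathfrak g,\mathfrak n)$. Then $\phi[X,Y]=X(\phi Y)$. The map $\chi=\operatorname{ad}\circ\phi:\mathfrak g\to\mathfrak g$ commutes with the adjoint action. Its Fitting decomposition writes $\mathfrak g$ as a direct sum of two ideals.

The ideal on which $\chi$ is invertible lies in $\operatorname{ad}\mathfrak n$, so it is nilpotent. If it were nonzero, it would contain a nonzero central element $Y$ of $\mathfrak g$, and $\mathfrak g$ would kill $\phi Y\ne0$. Hence $\chi$ is nilpotent.

Replace $\phi$ by the last nonzero $\phi\chi^j$, and put $\mathfrak a=\phi(\mathfrak g)$. Now $\phi(\operatorname{ad}\mathfrak a)=0$. Moreover $\mathfrak a$ is abelian, since $[a,\phi Y]=\phi[\operatorname{ad}a,Y]=-Y\phi(\operatorname{ad}a)=0$ for $a\in\mathfrak a$. The group $A=N^\circ\cap\exp\mathfrak a$ is an infinite abelian normal subgroup of $G$. We identify it with an additive subgroup that spans $\mathfrak a$.

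Choose $X\in\mathfrak g$ with $\phi X\ne0$. By compactness, in some extension there is an element $g_0$ such that $\rho(g_0)$ is a generic point, over $\mathbb Q$, of the identity component of the closure of $\rho(G)$. The invariant vector field $X$ gives a derivation $\partial_0$ with $\partial_0\rho(g_0)=X\rho(g_0)$. Extend it to the whole fraction field, and apply Proposition 7.2. The logarithmic derivative
$$\ell(g)=\partial(\rho(g))\,\rho(g)^{-1}$$
is a cocycle $G^*\to\mathfrak g^*$. So $c=\phi\circ\ell:G^*\to\mathfrak a^*$ is a cocycle that vanishes on $G$ but not at $g_0$.

After scaling $\phi$, we may assume that $c(G^*)\subseteq A^*$. To see this, use (E4) to write $\rho(G)$ as a product of finitely many cyclic groups $\langle\rho(g)\rangle$. For each of these $g$, write $\rho(g)=(\sum\alpha_ie_i)\exp\nu$ over a number field. For $n\in\mathbb Z^*$,
$$\ell(g^n)=\sum_i\frac{\partial(\alpha_i^n)}{\alpha_i^n}e_i+(\partial n)\nu.$$
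By Proposition 7.2, this lies in the extension of the f.g. additive group $\mathfrak g\cap(\sum\mathcal Oe_i+\mathbb Z\nu)$. A positive multiple of $\phi$ maps these finitely many groups into $A$. The cocycle identity then gives $c(G^*)\subseteq A^*$.

For $a\in A^*$ we have $\rho(a)=\exp\operatorname{ad}a$. Since $\mathfrak a$ is abelian, $\ell(a)=\operatorname{ad}(\partial a)$, and so $c(a)=0$. Therefore $\sigma(g)=c(g)g$ is an automorphism of $G^*$, with inverse given by $-c$. It fixes $G$ and $A^*$ pointwise. There is an arithmetical bijection $A\to G$, so $\sigma=1$. This contradicts $c(g_0)\neq0$, and completes the proof of Theorem A. ∎

## 9. Free solvable groups

Fix $r\ge2$. Let $S_e$ be the free solvable group of derived length $e$ on $s_1,\dots,s_r$. Since $S_e$ is poly-(torsion-free abelian), $\mathbb ZS_e$ is an Ore domain [Pa, Chapter 13].

In Lemmas 9.1–9.3 and Proposition 9.4, for $e\geq2$, we write $B=S_e$, $\bar B=S_{e-1}$ and $A=\ker(B\to\bar B)$. By Magnus's theorem, the Fox derivatives form a cocycle
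$$D=(\partial_1,\dots,\partial_r):B\to(\mathbb Z\bar B)^r$$
that vanishes only at $1$ and embeds $A$ as a submodule. A subgroup $K$ *avoids* a set $X$ if $K\cap X\subseteq\{1\}$.

**Lemma 9.1.** *For each $e\ge1$ there is $k_e$ such that every finite $X\subseteq S_e$ is avoided by a $k_e$-generated subgroup $K$ of finite index. For $e\geq2$ we can also arrange that $AK=B$ and that $A/(A\cap K)$ is a simple $\bar B$-module.*

*Proof.* For $e=1$, use $n\mathbb Z^r$. Let $e\ge2$, and add a nontrivial element of $A$ to $X$. Some integer combination $D_0$ of the $\partial_i$ is nonzero on all of $X\setminus\{1\}$. Let $w\ne0$ be a common left multiple of these values.

By induction, choose a $k_{e-1}$-generated $\bar K$ of finite index such that the support of $w$ injects into $\bar B/\bar K$. For a large prime $p$, the module $\mathbb F_p[\bar B/\bar K]$ is semisimple, and $w$ does not kill its standard generator. So it has a simple quotient $T$ in which the image $v$ of that generator satisfies $wv\ne0$. The kernel is a direct summand of a cyclic module, hence cyclic. Thus $T$ has a presentation over $\mathbb Z\bar B$ with one generator and $k_{e-1}+2$ relations.

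The cocycle $c(g)=D_0(g)v$ is nonzero on $X\setminus\{1\}$ and maps $A$ onto $T$. So $K=c^{-1}(0)$ has finite index, avoids $X$, and satisfies $AK=B$.

Choose $a_i\in A$ with $a_is_i\in K$. Let $K_0=\langle a_1s_1,\dots,a_rs_r\rangle$, and let $A_0$ be the submodule generated by the $a_i$. Then $K_0A_0=B$, so $K=K_0(K\cap A_0)$. By Schanuel's lemma, the kernel $K\cap A_0$ of $A_0\to T$ needs at most $r+k_{e-1}+2$ module generators. Since $K_0$ maps onto $\bar B$, we can take $k_e=2r+k_{e-1}+2$. ∎

**Lemma 9.2.** *Let $H=\langle h_1,\dots,h_m\rangle\le\bar B$ have infinite index, let $0\ne b\in A$, and let $X\subseteq B$ be finite. There are lifts $g_i\in B$ of the $h_i$ such that, for every $\mathbb ZH$-submodule $L\subseteq\mathbb ZHb$, the subgroup $K=L\langle g_1,\dots,g_m\rangle$ satisfies $K\cap X\subseteq L$.*

*Proof.* Take any lifts $\hat h_i$. Let $F\subseteq\bar B$ be a finite set containing the supports of $Db$, the $D\hat h_i$, and the $Dx$ for $x\in X$. Since $H$ has infinite index, we can choose $\bar B$-translates $a_i$ of $b$ such that the sets $HF$ and $H\operatorname{supp}(Da_i)$ are pairwise disjoint. Put $g_i=a_i\hat h_i$.

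Suppose that $x=l\,w(g_1,\dots,g_m)\in X$, where $l\in L$ and $w$ is a word. The chain rule gives
$$Dx=Dl+\sum_iw_i\,(Da_i+D\hat h_i),$$
where the $w_i\in\mathbb ZH$ are the evaluated Fox derivatives of $w$. Comparing supports gives $w_iDa_i=0$, so all $w_i=0$. Hence $D(w(g_1,\dots,g_m))=0$, and $x=l$. ∎

For a group $H$ and $k\geq1$, define classes $\mathcal Y_j(H,k)$ of finite subsets of $H$:

- $\mathcal Y_0$ consists of the finite subsets of cyclic subgroups.
- $Y\in\mathcal Y_{j+1}$ if, for every finite $X\subseteq H$, there are $Y'\in\mathcal Y_j$ and a $k$-generated subgroup $K$ avoiding $X$ with $Y\subseteq Y'K$.

These classes increase with $j$ and $k$. We write $\mathbb ZY$ for the additive span of $Y$ in the group ring.

**Lemma 9.3.** *Let $H\le\bar B$ be $r$-generated of infinite index, and let $0\neq b\in A$. If $Y\in\mathcal Y_j(H,k)$, then every finite subset of $\mathbb ZYb$ lies in $\mathcal Y_{j+1}(B,k+r)$.*

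*Proof.* Fix a finite $X\subseteq B$. Only finitely many $f\in\mathbb ZH$ have $fb\in X$.

Suppose $j=0$, so that $Y\subseteq\langle h\rangle$. The case $h=1$ is trivial. Otherwise $L=\mathbb Z[h^{\pm1}](h-n)b$ avoids $X$ for large $n$. The quotient $\mathbb Z[h^{\pm1}]b/L\cong\mathbb Z[1/n]$ is locally cyclic. So each finite subset of $\mathbb ZYb$ lies in $Y'L$ for some $Y'\in\mathcal Y_0$. Lemma 9.2, applied to $\langle h\rangle$, gives a 2-generated subgroup that contains $L$ and avoids $X$.

Suppose $j>0$. Choose $Y'\in\mathcal Y_{j-1}(H,k)$ and $\bar K=\langle\kappa_1,\dots,\kappa_k\rangle$ with $Y\subseteq Y'\bar K$, such that the supports of the finitely many $f$ above inject into $H/\bar K$. Then $L=\sum\mathbb ZH(\kappa_i-1)b$ avoids $X$, and $\mathbb ZYb\subseteq\mathbb ZY'b+L$. Lemma 9.2 gives a $(k+r)$-generated subgroup that contains $L$ and avoids $X$. Apply induction to $Y'$. ∎

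**Proposition 9.4.** *For each $e\ge2$ there are $j,k$ such that all finite subsets of $S_e$ lie in $\mathcal Y_j(S_e,k)$.*

*Proof.* Given a finite $X$, take $K$ from Lemma 9.1. Put $T=A/(A\cap K)$, and choose $b\in A\setminus K$. We find a subgroup $H\le\bar B$ of infinite index with the same image as $\bar B$ in $\operatorname{Aut}T$.

If $e=2$, this image lies in the multiplicative group of a finite field. So we can take $H$ cyclic.

If $e>2$, take $H=\langle s_1^m,\dots,s_r^m\rangle$, where $m>1$ is congruent to $1$ modulo $|\operatorname{Aut}T|$. This subgroup has infinite index, as one sees in the quotient $\mathbb Z\wr\mathbb Z$. It is isomorphic to $\bar B$. Indeed, $\theta:s_i\mapsto s_i^m$ is injective by induction on derived length, using
$$\partial_i(\theta g)=\theta(\partial_ig)(1+s_i+\dots+s_i^{m-1}).$$

In both cases, using induction on $e$ in the second, all finite subsets of $H$ lie in one class $\mathcal Y_{j'}(H,k')$ with $j',k'$ independent of $X$. Since $T$ is simple, $B=AK=(\mathbb ZHb)K$. By Lemma 9.3, we can take $j=j'+2$ and $k=\max(k'+r,k_e)$. ∎

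*Proof of Theorem C.* The case $d=2$ is known [KM], and is also a case of Theorem A. Let $d\geq3$, and now write $G=S_d$, $B=S_{d-1}$ and $A=\ker(G\to B)\subseteq(\mathbb ZB)^r$.

The subgroup $A$ is the centralizer of any of its nontrivial elements, so it is definable. By induction, $B=G/A$ is internal to a copy $\mathcal Z$ of $\mathbb Z$. Let $\sigma\in\operatorname{Aut}G^*$ fix $G$ and $\mathcal Z^*$ pointwise. Then $\sigma$ is trivial on $B^*$. By Lemma 2.1, it suffices to show that $\sigma=1$.

Let $\mathcal C$ be the ring of those $f\in(\mathbb ZB)^*$ that commute with $\sigma$ on $A^*$. It contains $B^*$. As in Corollary 3.2, it has two properties.

- If $0\ne h\in\mathcal C$ and $hf\in\mathcal C$, then $f\in\mathcal C$.
- If $f',h_1,\dots,h_k\in\mathcal C$ and $f-f'\in\sum h_i(\mathbb ZB)^*$, then $(\sigma f-f\sigma)A^*\subseteq\sum h_iA^*$.

For $1\ne g\in B$, the module $A$ embeds in a free $\mathbb Z[g^{\pm1}]$-module. Hence
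$$\bigcap_{m\geq1}(g^m-1)A=0,\qquad\bigcap_{z\in\mathbb Z}(g-z)A=0.$$
The first equality, congruence (1) and transfer give $\mathbb Z^*\subseteq\mathcal C$. The second equality and the congruence $f(g)\equiv f(z)\pmod{g-z}$ then give $f(g)\in\mathcal C$ for all $f\in\mathbb Z[X]^*$ and $g\in B^*$. Multiplying by powers of $g$, we get the same for Laurent polynomials.

Take $k$ from Proposition 9.4. We have proved the case $j=0$ of the following claim: if $f\in(\mathbb ZB)^*$ is supported on $Y^{-1}$ for some $Y\in\mathcal Y_j(B,k)^*$, then $f\in\mathcal C$.

For the inductive step, suppose that $u=(\sigma f-f\sigma)a\ne0$ for some $a\in A^*$. By transfer, there are $Y'\in\mathcal Y_{j-1}(B,k)^*$ and a subgroup $K$, generated in the nonstandard sense by $\kappa_1,\dots,\kappa_k$, such that $Y^{-1}\subseteq KY'^{-1}$ and the support of $u$ injects into $K\backslash B^*$. Modulo $\sum(\kappa_i-1)(\mathbb ZB)^*$, the element $f$ is congruent to one supported on $Y'^{-1}$, which lies in $\mathcal C$. So $u\in\sum(\kappa_i-1)A^*$. This contradicts the condition on the support of $u$.

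By Proposition 9.4, $\mathcal C=(\mathbb ZB)^*$. By the Ore condition, there are finitely many $a_i\in A$ such that each $a\in A$ has $fa\in\sum\mathbb ZBa_i$ for some $f\neq0$. Since $\sigma$ fixes the $a_i$ and $A^*$ is torsion-free over $(\mathbb ZB)^*$, it fixes $A^*$ pointwise.

Thus $c(g)=\sigma(g)g^{-1}$ is a cocycle $B^*\to A^*$ that vanishes on $B$. Let $B_1$ be the last nontrivial derived subgroup of $B$, and fix $1\ne x\in B_1$. Each $y\in B_1^*$ commutes with $x$, so $(x-1)c(y)=(y-1)c(x)=0$, and $c(y)=0$. For any $g\in B^*$, the identity $xg=g(g^{-1}xg)$ now gives $(x-1)c(g)=0$. Hence $c=0$ and $\sigma=1$. ∎
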